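\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}

\title{The Critical Speed for Fire Confinement\\ in the Rectilinear Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fire spreads at unit speed in a normed plane, and barriers are built against
it at speed $\sigma$. Bressan conjectured that in the Euclidean plane the fire
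can be confined exactly when $\sigma>2$. Deutch, Feldheim and Hod conjectured
the same threshold for every $\ell_p$ norm. We prove it for $p=1$ and
$p=\infty$: confinement is possible if and only if
\[
  \sigma>2 .
\]
The barrier may be any rectifiable set. It may be disconnected, and it may
contain arcs whose only purpose is to delay the fire. The proof follows the
records of the two coordinate projections of the fire. Each new record opens a
line that has to be blocked, and each step without a record has to be paid for
by another piece of barrier. When the workloads are added, the records cancel
and leave the constant~$2$. The argument also shows that the critical rate for
containing a fire on the square grid by cutting edges is two edges per turn.
\end{abstract}

\noindent\textbf{MSC 2020:} 49Q20, 05C57, 91A24.\quad
\textbf{Keywords:} dynamic blocking, fire confinement, firefighter problem,
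delaying barriers, critical speed, lower bound.

\section{Introduction}

In the confinement problem of Bressan \cite{bressan2007}, a fire starts on a
bounded open set and spreads at unit speed. It cannot cross barriers, and the
barriers built by time $t$ may have total length at most $\sigma t$. One asks
for which $\sigma$ the fire can be kept in a bounded region.

In the Euclidean plane every $\sigma>2$ suffices and no $\sigma\leq1$ does
\cite{bressan2007,bbfj2008}. Bressan conjectured that $2$ is the threshold.
Bressan and Talamini \cite{bt2026} recently raised the lower bound to
$1.6262\ldots$ and proved the conjecture when the barrier is a simple closed
curve; see also \cite{schmidt2026}, and \cite{bz2025} for spiral barriers.
Deutch, Feldheim and Hod \cite[Problem~2]{dfh2021} asked for the threshold when
both the speed of the fire and the length of the barrier are measured in
$\ell_p$, and conjectured that it is always $2$. To our knowledge no case of
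this conjecture was known. For $p=1$ and $p=\infty$ the best lower bound was
$3/2$, a consequence of the theorem of Feldheim and Hod \cite{fh2013} on
Hartnell's firefighter game.

The difficulty lies in \emph{delaying barriers}, which slow the fire down but
are not part of the final enclosure. In the $\ell_1$ plane they can be useful.
Kim, Klein, K\"ubel, Langetepe and Schwarzwald \cite{kim2019} showed that, after
a head start, they allow the fire to be held in a half-plane at speed $1.8772$,
whereas the bounding line alone needs speed $2$. We show that they nevertheless
do not lower the threshold for confinement.

\begin{theorem}[critical speed]\label{thm:main}
Let $p\in\{1,\infty\}$ and let $R_0\subset\R^2$ be nonempty, bounded and open.
A fire starting on $R_0$ in the $\ell_p$ plane can be confined with
construction speed $\sigma$ if and only if $\sigma>2$. No assumption is made on
the barrier beyond rectifiability.
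\end{theorem}

The cases $1<p<\infty$, including the Euclidean one, are not settled here;
Corollary~\ref{cor:lp} records what follows for them. Theorem~\ref{thm:main}
is derived from a version of the firefighter game in which the player cuts
edges of the square grid, and we determine the threshold of that game too.

\begin{theorem}[cutting edges]\label{thm:grid}
On the square grid there is a fire of twelve vertices that cannot be contained
by cutting at most $2t$ edges in the first $t$ turns, for all $t$. If
$\sigma>2$, every finite fire can be contained by cutting at most $\sigma t$
edges in the first $t$ turns, for all $t$.
\end{theorem}

The plan of the proof resembles that of Temerev's lower bound for shoreline
search \cite{temerev2026}. There, the records of each one-dimensional
projection of a path are turned into work that must be done in time, and the
workloads of all directions are added by an exact identity for the speed. We
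take the records from the fire and charge the work to the barrier. Two
projections suffice, because $\|v\|_1=|v_1|+|v_2|$ is already exact, and no
averaging over scales is needed. We use two ideas from the firefighter
literature. Fogarty \cite{fogarty2003} observed that a front which is not
extinguished gains a vertex at each step. Feldheim and Hod \cite{fh2013}
combined four such fronts, lying on the sides of a bounding rectangle. Our
fronts instead consist of maximal elements for the four coordinatewise orders,
so they keep advancing behind the bounding rectangle. The need to count such
hidden fire was pointed out, for another lattice, in \cite{dfh2021}.

There are four steps. A confining strategy is sampled on a fine grid, where it
becomes a bound on the number of edges cut by each turn
(Section~\ref{sec:problem}). Inside the grid fire we select four fronts that
never meet the same edge twice (Section~\ref{sec:fronts}). Each coordinate
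projection then gives one workload for its records and one for its delay
(Section~\ref{sec:work}). Their sum shows that extinguishing any one front at
turn $t$ takes $2t$ edges (Section~\ref{sec:budget}). Section~\ref{sec:checks}
compares the result with the free fire, with the half-plane strategy of
\cite{kim2019}, and with the other $\ell_p$ norms.

\section{The confinement problem and grid deadlines}\label{sec:problem}

We use Bressan's formulation. Let $\|\cdot\|$ be a norm on $\R^2$. By a
rectifiable set we mean a countably $1$-rectifiable Borel set $\Gamma$ of finite
$\mathcal H^1$-measure. Its length is
\[
  \len(\Gamma)=\int_\Gamma\|\tau\|\,d\mathcal H^1,
\]
where $\tau$ is the approximate tangent of Euclidean length one. A
\emph{strategy of speed $\sigma$} is an increasing family $(\Gamma_t)_{t\geq0}$
of rectifiable sets with $\len(\Gamma_t)\leq\sigma t$. A \emph{fire path} is a
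map $\xi:[0,t]\to\R^2$, $1$-Lipschitz for $\|\cdot\|$, such that
$\xi(0)\in R_0$ and $\xi(s)\notin\Gamma_s$ for all $s\in[0,t]$. The strategy
\emph{confines} the fire if all fire paths stay in one bounded set.

The map $(x,y)\mapsto(x+y,x-y)$ is a linear isometry from $\ell_1$ onto
$\ell_\infty$. It therefore suffices to treat $p=1$, and until
Section~\ref{sec:checks} the norm is $\|\cdot\|_1$.

For symmetry we give the square grid the vertex set $V=(\Z+\frac12)^2$. A
\emph{schedule} is an increasing sequence $B_1\subseteq B_2\subseteq\cdots$ of
sets of undirected edges; $B_t$ is the set of edges cut in the first $t$ turns.
Given a finite set $U_0\subset V$, the burning set $U_t$ consists of $U_{t-1}$
and all vertices joined to $U_{t-1}$ by an edge outside $B_t$. The fire is
\emph{contained} if $\bigcup_tU_t$ is finite. We call
\[
  Q=\{-\tfrac12,\tfrac12\}^2
\]
the \emph{unit block}.

\begin{lemma}[sampling]\label{lem:sampling}
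Let $\Gamma^1,\ldots,\Gamma^k$ be rectifiable sets and let $\delta>0$. For every
sufficiently small $\varepsilon>0$ there is a translate of the square grid of
mesh $\varepsilon$ in which, for each $i$, at most
$(\len(\Gamma^i)+\delta)/\varepsilon$ closed edges meet $\Gamma^i$.
\end{lemma}

This is the identity $\|\tau\|_1=|\tau_1|+|\tau_2|$ in integrated form. The
proof is in Appendix~\ref{app:sampling}.

\begin{proposition}[grid deadlines]\label{prop:deadline}
Suppose that a strategy of speed $\sigma\leq2$ confines the fire starting on
$R_0$. Then there is a constant $\Lambda$ with the following property. For every
integer $K\geq1$ there are an integer $m\geq1$ and a schedule such that
\begin{equation}\label{eq:deadline}
  B_t=\emptyset\quad(t\leq m),
  \qquad
  |B_t|\leq2t-m\quad(m<t\leq m+Km),
\end{equation}
and the grid fire with $U_0=Q$ satisfies $|U_{m+Km}|\leq\Lambda m^2$.
\end{proposition}

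\begin{proof}
Choose $z_0$ and $r>0$ such that $R_0$ contains the open ball of radius $2r$
about $z_0$. Choose an axis-parallel square, of side $D$, that contains $R_0$
and all fire paths. Put $\Lambda=(D/r+1)^2$.

Apply Lemma~\ref{lem:sampling} to the sets $\Gamma_{kr/3}$, $1\leq k\leq3K$,
with $\delta=r/3$ and $\varepsilon=r/m$ for a large integer $m\geq3$. Identify
the resulting grid with $V$ in such a way that the centre of $Q$ is within
distance $\varepsilon$ of $z_0$. Let $B_t=\emptyset$ for $t\leq m$. For
$1\leq j\leq Km$ let $B_{m+j}$ be the set of edges that meet $\Gamma_{kr/3}$,
where $k=\lceil3j/m\rceil$, and keep the schedule constant afterwards. Since
$j\varepsilon\leq kr/3\leq j\varepsilon+r/3$, we have
\[
  \varepsilon|B_{m+j}|\leq2\Bigl(j\varepsilon+\frac r3\Bigr)+\frac r3
  =\varepsilon(2j+m),
\]
which is \eqref{eq:deadline}.

Every vertex of $U_m$ is within $(m+2)\varepsilon<2r$ of $z_0$, so it lies in
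$R_0$. Because the schedule is increasing, a vertex that ignites at turn $t$ is
joined by an edge outside $B_t$ to a vertex that ignites exactly at turn $t-1$.
Hence a vertex that ignites at turn $m+j$, with $1\leq j\leq Km$, is the end of
a grid path of $j$ edges which starts in $U_m$ and whose $i$-th edge is not in
$B_{m+i}$. That edge is disjoint from $\Gamma_{i\varepsilon}$, so the path,
traversed at unit speed, is a fire path. Thus $U_{m+Km}$ lies in the chosen
square, which contains at most $(D/\varepsilon+1)^2\leq\Lambda m^2$ vertices.
\end{proof}

\section{Coordinate records and four fronts}\label{sec:fronts}

In this section and the next, $U_0=Q$ and the schedule is arbitrary. The four
\emph{quadrants} are the sign vectors $q=(q_1,q_2)\in\{\pm1\}^2$, written
\[
  \NE=(1,1),\quad \NW=(-1,1),\quad \SW=(-1,-1),\quad \SE=(1,-1).
\]
Each defines a partial order on $V$:
\[
  z\preceq_qz'\quad\Longleftrightarrow\quad
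  q_1z_1\leq q_1z_1'\ \text{ and }\ q_2z_2\leq q_2z_2' .
\]
The two \emph{$q$-forward} edges at $z$ are the directed edges from $z$ to
$z+q_1e_1$ and to $z+q_2e_2$. We call them horizontal and vertical
respectively. ``$q$-maximal'' means maximal for $\preceq_q$.

We shall follow only part of the fire. The front of quadrant $q$ moves along
$q$-forward edges and keeps only its $q$-maximal vertices, so it always heads
into territory that no front has visited. In addition, whenever a coordinate
sets a record, both fronts facing that way are given an edge on the new line.

\begin{definition}[territory, fronts, attacks]\label{def:fronts}
For $t\geq0$ we define the \emph{territory} $T(t)\subset V$, the \emph{fronts}
$F_q(t)\subset V$, and sets $A_q(t)$ of directed edges, called the
\emph{attacks} of $q$. Initially $T(0)=Q$ and $F_q(0)=\{q/2\}$, and $A_q(0)$
consists of the two $q$-forward edges at $q/2$.

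Let $t\geq1$. An attack in $A_q(t-1)$ is \emph{blocked} if its underlying edge
belongs to $B_t$, and \emph{open} otherwise. Let $H_q(t)$ be the set of heads
of the open attacks in $A_q(t-1)$. Put
\[
  T(t)=T(t-1)\cup\bigcup_qH_q(t),
\]
and let $F_q(t)$ be the set of $q$-maximal elements of $H_q(t)$. The set
$A_q(t)$ consists of the following edges.
\begin{enumerate}
\item[(a)] Both $q$-forward edges at every vertex of $F_q(t)$.
\item[(b)] If the maximum of $q_1z_1$ is larger on $T(t)$ than on $T(t-1)$: the
vertical $q$-forward edge at the $q$-maximal vertex of $T(t)$ in the new
extreme column.
\item[(c)] If the maximum of $q_2z_2$ is larger on $T(t)$ than on $T(t-1)$: the
horizontal $q$-forward edge at the $q$-maximal vertex of $T(t)$ in the new
extreme row.
\end{enumerate}
\end{definition}

The tail of every attack in $A_q(t)$ lies in $T(t)$, so $T(t)\subseteq U_t$ by
induction. The construction commutes with the reflections in the axes and in
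the diagonals. We use this symmetry freely.

\begin{lemma}[fronts]\label{lem:fronts}
The following hold at all times.
\begin{enumerate}
\item[(i)] The tail of every attack in $A_q(t)$ is $q$-maximal in $T(t)$.
\item[(ii)] The four sets $H_q(t)$ are pairwise disjoint and disjoint from
$T(t-1)$. The four sets $A_q(t)$ are pairwise disjoint.
\item[(iii)] An undirected edge underlies at most one attack, over all quadrants
and all times.
\item[(iv)] If $A_q(t-1)$ has an open vertical attack in some column, then
$F_q(t)$ has a vertex in that column. The same holds for horizontal attacks and
rows.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and (ii) together by induction. At $t=0$, (i) and the disjointness
of the sets $A_q(0)$ are clear. Assume these two statements at time $t-1$.

Let $h\in H_q(t)$. We claim that
\begin{equation}\label{eq:undominated}
 \text{no vertex }w\in T(t-1)\cup\bigcup_{q'\neq q}H_{q'}(t)
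 \text{ satisfies }w\succeq_qh .
\end{equation}
By symmetry take $q=\NE$. Write $h=z+e$, where $z\to h$ is an attack of $\NE$.
Since $z$ is $\NE$-maximal in $T(t-1)$, no vertex of $T(t-1)$ is
$\succeq_{\NE}h$. Now suppose that $w=z'+e'\succeq_{\NE}h$, where $z'\to w$ is
an attack in $A_{q'}(t-1)$ and $q'\neq\NE$. We have $z'\not\succeq_{\NE}h$, so
$e'$ is $e_1$ or $e_2$, and by symmetry we may take $e'=e_1$. Then
\[
  q'=\SE,\qquad z_1'=h_1-1,\qquad z_2'\geq h_2 .
\]
If $e=e_1$, then $z'\succeq_{\NE}z$, so $z'=z$. The edge $z\to z+e_1$ then lies
in both $A_{\NE}(t-1)$ and $A_{\SE}(t-1)$, a contradiction. If $e=e_2$, then
$z_1>z_1'$ and $z_2<z_2'$, which contradicts the $\SE$-maximality of $z'$. This
proves \eqref{eq:undominated}.

The assertions about $H_q(t)$ in (ii) follow from \eqref{eq:undominated}. It
also follows that every vertex of $F_q(t)$ is $q$-maximal in $T(t)$. The tails
in rules (b) and (c) are $q$-maximal by their choice, so (i) holds at time $t$.

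To see that the sets $A_q(t)$ are disjoint it is enough, by symmetry, to
consider an edge $z\to z+e_2$. It can belong only to $A_{\NE}(t)$ or
$A_{\NW}(t)$. If it belongs to $A_{\NE}(t)$, then either $z\in F_{\NE}(t)$, or
$z$ lies in a new rightmost column and is thus the head of an attack in
direction $e_1$. In both cases $z\in H_{\NE}(t)\cup H_{\SE}(t)$. Likewise, if
the edge belongs to $A_{\NW}(t)$, then $z\in H_{\NW}(t)\cup H_{\SW}(t)$. These
two unions are disjoint, and the induction is complete.

(iii) The tail of an attack in $A_q(t)$ enters the territory exactly at time
$t$. By (i), its head is not in $T(t)$. So the underlying edge determines the
time and the direction of the attack, and by (ii) it determines the quadrant.

(iv) Take $q=\NE$ and an open attack $z\to h=z+e_2$. Some $h'\in F_{\NE}(t)$
satisfies $h'\succeq_{\NE}h$. Let $z'\to h'$ be an attack in $A_{\NE}(t-1)$. If
$h_1'>h_1$, then $z_1'\geq h_1'-1\geq z_1$ and $z_2'\geq h_2'-1\geq z_2$, so
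$z'=z$ by (i). This forces $h'=z+e_1$, which is not $\succeq_{\NE}h$. Hence
$h_1'=h_1$. The statement for rows follows by symmetry.
\end{proof}

Let $c_q(t)$ be the total number of blocked attacks in
$A_q(0),\ldots,A_q(t-1)$. Write $c_q=c_q^{\mathrm h}+c_q^{\mathrm v}$ according
to whether the attack is horizontal or vertical. By
Lemma~\ref{lem:fronts}(iii),
\begin{equation}\label{eq:budget}
  \sum_qc_q(t)\leq|B_t| .
\end{equation}

\section{Workloads of the two projections}\label{sec:work}

Let $X(t)$ be the number of columns with positive abscissa that meet $T(t)$,
and let $Y(t)$ be the number of rows with positive ordinate that meet $T(t)$.
Up to a shift by $\frac12$, these are the running maxima of the two coordinate
projections of the territory. We bound the barrier from below in two opposite
ways: large records require many blocked lines, and small records require a
long delay.

\begin{lemma}[record workload]\label{lem:record}
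Let $q$ be a quadrant, and suppose that $T(t)$ meets the column with abscissa
$x$, where $q_1x>0$. Then either $A_q(t)$ has a vertical attack in that column,
or an earlier vertical attack of $q$ in that column was blocked. The same holds
for rows with $q_2y>0$ and horizontal attacks. In particular,
\begin{equation}\label{eq:record}
  c_{\NE}(t)+|A_{\NE}(t)|\geq X(t)+Y(t).
\end{equation}
\end{lemma}

\begin{proof}
The territory is connected and grows by neighbours. When it first meets the
column, either $t=0$ or the column is a new extreme column in direction
$q_1e_1$. In both cases $q$ receives a vertical attack in it. If a vertical
attack in the column is open, then Lemma~\ref{lem:fronts}(iv) and rule (a)
supply another one at the next time. So the column carries a vertical attack of
$q$ at every time until one of them is blocked. Rows are symmetric. For
$q=\NE$, the $X(t)$ columns and $Y(t)$ rows give distinct attacks, and
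\eqref{eq:record} follows.
\end{proof}

\begin{lemma}[delay workload]\label{lem:delay}
Suppose that $F_q(s)\neq\emptyset$ for all $q$ and all $0\leq s<t$. Then
\begin{align}
  c_{\SE}(t)+c^{\mathrm v}_{\SW}(t)&\geq t+1-X(t),\label{eq:delayx}\\
  c_{\NW}(t)+c^{\mathrm h}_{\SW}(t)&\geq t+1-Y(t).\label{eq:delayy}
\end{align}
\end{lemma}

\begin{proof}
Reflection in the line $y=x$ exchanges the two inequalities, so we prove
\eqref{eq:delayx}. Each set $F_{\SE}(s)$ is an antichain for $\preceq_{\SE}$.
Its vertices therefore lie in distinct columns.

\emph{Step 1: growth.}
Let $1\leq s\leq t$. Consider the downward attacks at all vertices of
$F_{\SE}(s-1)$, together with the rightward attack at its rightmost vertex.
These are $|F_{\SE}(s-1)|+1$ attacks. By Lemma~\ref{lem:fronts}(iv), each open
downward attack gives a vertex of $F_{\SE}(s)$ in its own column. If the
rightward attack is open, then some vertex of $F_{\SE}(s)$ is $\succeq_{\SE}$
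its head, and that vertex lies strictly to the right of all the previous
columns. Hence
\[
  |F_{\SE}(s)|+c_{\SE}(s)\geq|F_{\SE}(s-1)|+c_{\SE}(s-1)+1 .
\]
Since $|F_{\SE}(0)|=1$, summing gives
\begin{equation}\label{eq:growth}
  |F_{\SE}(t)|+c_{\SE}(t)\geq t+1 .
\end{equation}

\emph{Step 2: room for the front.}
At most $X(t)$ vertices of $F_{\SE}(t)$ have positive abscissa. Let
$z\in F_{\SE}(t)$ have negative abscissa. We show that $A_{\SW}(t)$ has no
vertical attack in the column of $z$. By Lemma~\ref{lem:fronts}(i), the tail of
such an attack would be the lowest vertex of $T(t)$ in this column, and so is
$z$. The edge $z\to z-e_2$ would then belong to both $A_{\SW}(t)$ and
$A_{\SE}(t)$, contrary to Lemma~\ref{lem:fronts}(ii).

By Lemma~\ref{lem:record}, a vertical attack of $\SW$ in the column of $z$ has
therefore been blocked. Different vertices $z$ lie in different columns, so
\[
  |F_{\SE}(t)|\leq X(t)+c^{\mathrm v}_{\SW}(t).
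\]
Together with \eqref{eq:growth} this gives \eqref{eq:delayx}.
\end{proof}

The front $\SW$ appears in both delay bounds. The first uses only its vertical
attacks and the second only its horizontal ones, so the two can be added without
counting any edge twice.

\section{The edge budget and the critical speed}\label{sec:budget}

\begin{proposition}[all four fronts survive]\label{prop:survive}
Let $U_0=Q$ and suppose that $|B_t|<2t$ for $1\leq t\leq n$. Then for
$1\leq t\leq n$ each of the four sets $A_q(t-1)$ contains at least $2t-|B_t|$
open attacks. Consequently
\begin{equation}\label{eq:area}
  |U_n|\geq4+2\sum_{t=1}^n\bigl(2t-|B_t|\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $t$. An open attack in $A_q(s-1)$ makes $F_q(s)$ nonempty,
so the induction hypothesis shows that $F_q(s)\neq\emptyset$ for all $q$ and all
$s\leq t-1$. Lemma~\ref{lem:delay} therefore applies at time $t-1$. Add
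\eqref{eq:record}, \eqref{eq:delayx} and \eqref{eq:delayy} at that time. The
records $X$ and $Y$ cancel, and we obtain
\begin{equation}\label{eq:sum}
  \sum_qc_q(t-1)+|A_{\NE}(t-1)|\geq2t .
\end{equation}
The number of blocked attacks in $A_{\NE}(t-1)$ is
$c_{\NE}(t)-c_{\NE}(t-1)$. By \eqref{eq:sum} and \eqref{eq:budget}, the number
of open ones is at least
\[
  2t-\sum_qc_q(t)\geq2t-|B_t| .
\]
The other quadrants follow by symmetry, which completes the induction.

A vertex is the head of at most two $q$-forward edges, so
$|H_q(t)|\geq(2t-|B_t|)/2$ for each $q$. By Lemma~\ref{lem:fronts}(ii) the
territory gains at least $2(2t-|B_t|)$ vertices at turn $t$. Since
$T(n)\subseteq U_n$, this proves \eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a strategy of speed $\sigma\leq2$ confines the fire. Take
$\Lambda$ from Proposition~\ref{prop:deadline}, choose an integer
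$K>\Lambda/2$, and let $m$ and $(B_t)$ be as in that proposition. By
\eqref{eq:deadline}, Proposition~\ref{prop:survive} applies with $n=m+Km$, and
the last $Km$ terms of the sum in \eqref{eq:area} are each at least $m$. Thus
\[
  2Km^2\leq|U_n|\leq\Lambda m^2,
\]
a contradiction.

Now let $\sigma>2$. Choose an integer $r\geq1$ with
$R_0\subseteq\{\|z\|_1<r\}$, and then integers $b,h>r$ with
\[
  (\sigma-2)(b-r)\geq4r,\qquad(\sigma-2)(h-r)\geq4r+2b .
\]
Let $\Gamma$ be the boundary of the rectangle $[-b,b]\times[-r,h]$, and put
\begin{equation}\label{eq:rectangle}
  \Gamma_t=\{z\in\Gamma:\|z\|_1\leq r+t\}.
\end{equation}
A fire path satisfies $\|\xi(s)\|_1<r+s$. If it met $\Gamma$ at time $s$ it
would meet $\Gamma_s$, so it stays inside the rectangle.

It remains to bound the length of $\Gamma_t$. The bottom side contributes
$2\min\{t,b\}$. Each vertical side contributes nothing for $t\leq b-r$, and at
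most $2r+t-b$ afterwards. The top side contributes nothing for $t\leq h-r$, and
at most $2b$ afterwards. Since $h>b$,
\[
 \len(\Gamma_t)\leq
 \begin{cases}
  2t, & t\leq b-r,\\
  2t+4r, & b-r<t\leq h-r,\\
  2t+4r+2b, & t>h-r .
 \end{cases}
\]
By the choice of $b$ and $h$, each of these bounds is at most $\sigma t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let the initial fire consist of $Q$ and its eight neighbours, and let
$|B_t|\leq2t$ for all $t$. Up to a shift of one turn, this is the fire started
from $Q$ with the schedule $B_1'=\emptyset$, $B_{t+1}'=B_t$. We have
$|B_t'|\leq2t-2$, so \eqref{eq:area} shows that infinitely many vertices burn.

For the second statement, choose $r$ with $U_0\subseteq\{\|z\|_1<r\}$ and take
$\Gamma_t$ as in \eqref{eq:rectangle}. Let $B_t$ be the set of edges whose
midpoint lies on $\Gamma_t$. For integer $t$, the set $\Gamma_t$ is, apart from
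isolated integer points, a union of unit segments with integer endpoints. Each
segment is crossed by exactly one edge, so
$|B_t|=\len(\Gamma_t)\leq\sigma t$. Every edge with an endpoint in $U_{t-1}$
has its midpoint at distance less than $r+t$ from the origin. If such an edge
crosses $\Gamma$, it therefore belongs to $B_t$, and the fire never leaves the
rectangle.
\end{proof}

\section{Three comparisons}\label{sec:checks}

\begin{remark}[the free fire]
If no edge is cut, then $X(t)=Y(t)=|F_q(t)|=t+1$ and $|A_q(t)|=2t+2$. The
inequalities \eqref{eq:record}, \eqref{eq:delayx}, \eqref{eq:delayy} and
\eqref{eq:sum} are then all equalities. A player who waits until turn $t$ and
then cuts the $2t$ edges of $A_{\NE}(t-1)$ does extinguish that front, so the
strict inequality $|B_t|<2t$ in Proposition~\ref{prop:survive} is needed.
\end{remark}

\begin{remark}[the half-plane]
The strategy of \cite{kim2019} uses speed $1.8772$ and keeps the fire out of the
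lower half-plane for ever. There the fire starts on the bounding line, and an
initial piece of barrier is given for free. In our terms, the fronts $\SW$ and
$\SE$ are extinguished at the outset at no cost.
Proposition~\ref{prop:survive} locates the obstruction at exactly this point: a
player who must pay for every edge, and has cut fewer than $2t$ of them by each
turn $t$, never extinguishes even one front.
\end{remark}

Finally, Theorem~\ref{thm:main} transfers to other norms with a loss that tends
to zero at both ends of the $\ell_p$ scale.

\begin{corollary}[other norms]\label{cor:lp}
For $1\leq p\leq\infty$, a fire in the $\ell_p$ plane cannot be confined with
speed
\[
  \sigma\leq\max\{2^{1/p},\,2^{1-1/p}\}.
\]
\end{corollary}

\begin{proof}
Let $\|\cdot\|'$ be a norm linearly isometric to $\ell_1$ with
$\|v\|_p\leq\|v\|'\leq\lambda\|v\|_p$ for all $v$. Every fire path for
$\|\cdot\|'$ is a fire path for $\ell_p$, and barrier lengths grow by a factor
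of at most $\lambda$ when measured in $\|\cdot\|'$. A confining strategy of
speed $\sigma$ for $\ell_p$ is thus a confining strategy of speed
$\lambda\sigma$ for $\|\cdot\|'$, and Theorem~\ref{thm:main} gives
$\lambda\sigma>2$. Apply this with $\|\cdot\|'=\|\cdot\|_1$ and
$\lambda=2^{1-1/p}$, and with $\|\cdot\|'=2^{1/p}\|\cdot\|_\infty$ and
$\lambda=2^{1/p}$.
\end{proof}

At $p=2$ this gives only $\sqrt2$, which is weaker than the bound of
\cite{bt2026}. The loss arises because our proof charges horizontal and
vertical crossings separately, while a slanted barrier in the Euclidean plane
provides both for less than the sum of their prices.

\section*{Disclosure of AI assistance}

The proofs and the text of this paper were produced by an AI model. No step
depends on a computation, and the proofs have not been formally verified.

\appendix

\section{Proof of Lemma~\ref{lem:sampling}}\label{app:sampling}

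Let $\Gamma$ be rectifiable. Let $N_1(x)$ be the number of its points with
abscissa $x$, and $N_2(y)$ the number with ordinate $y$. The coarea formula for
rectifiable sets \cite[Theorem~3.2.22]{federer1969}, applied to the two
coordinate functions, says that $N_1$ and $N_2$ are measurable and that
$\int_\R N_j=\int_\Gamma|\tau_j|\,d\mathcal H^1$. Therefore
\begin{equation}\label{eq:crofton}
  \int_\R N_1+\int_\R N_2=\len(\Gamma).
\end{equation}

For $N\in L^1(\R)$ and $\theta\in[0,1)$ put
\[
  S_\varepsilon N(\theta)=\varepsilon\sum_{l\in\Z}N\bigl(\varepsilon(l+\theta)\bigr).
\]
By Tonelli's theorem, $\|S_\varepsilon N\|_{L^1[0,1)}\leq\|N\|_{L^1(\R)}$. If
$N$ is continuous with compact support, then $S_\varepsilon N$ converges
uniformly to the constant $\int N$ as $\varepsilon\to0$. Such functions are
dense in $L^1(\R)$, so
\begin{equation}\label{eq:riemann}
  \Bigl\|S_\varepsilon N-\int N\Bigr\|_{L^1[0,1)}\longrightarrow0
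  \qquad\text{for every }N\in L^1(\R).
\end{equation}

Choose $(\theta_1,\theta_2)$ uniformly in $[0,1)^2$ and consider the grid with
vertex set $\varepsilon(\Z^2+(\theta_1,\theta_2))$. Since $\Gamma$ has area
zero, almost surely it contains no vertex. In that case every closed edge that
meets $\Gamma$ does so at an interior point, and different edges give different
points. The number of such edges, multiplied by $\varepsilon$, is then at most
\[
  S_\varepsilon N_1(\theta_1)+S_\varepsilon N_2(\theta_2).
\]
By \eqref{eq:crofton}, \eqref{eq:riemann} and Markov's inequality, the
probability that this exceeds $\len(\Gamma)+\delta$ tends to $0$ with
$\varepsilon$. A union bound over $\Gamma^1,\ldots,\Gamma^k$ finishes the
proof. \qed

\end{document}
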